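# The $L^2$ curvature flow of warped three-manifolds via Hardy's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Streets proved that the volume-normalized gradient flow of $\int|\mathrm{Rm}|^2$ exists for all time for certain warped three-manifolds, and that for $SO(3)$-invariant metrics on $S^3$ it converges to a critical metric. We give a short direct proof. A one-dimensional Hardy inequality and the usual energy estimate show that the maximum $K$ of the curvature satisfies $K^2\le CK^{3/2}$. No blow-up, injectivity radius estimate or compactness theorem for manifolds is needed. On $S^3$ we also show that the limit is round and that the convergence is exponential.

## 1. Introduction

On a closed three-manifold $M$, let $\mathcal F(g)=\int_M|\mathrm{Rm}|^2\,dV$ and $V=\mathrm{Vol}(g)$. The volume-normalized $L^2$ flow is
$$\partial_t g=E:=-\operatorname{grad}\mathcal F-2\mu g,\qquad \mu:=\frac{\mathcal F}{12V}.\tag{1}$$
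A metric is *critical* if $E=0$. We consider metrics
$$g=ds^2+\psi(s)^2g_\Sigma,\tag{2}$$
where $(\Sigma,g_\Sigma)$ is a closed connected surface of constant curvature $\kappa=\pm1$. There are two cases.

* **Sphere.** Here $\Sigma=S^2$, $s\in[0,L]$, and $g$ closes up smoothly on $M=S^3$. That is, $\psi>0$ on $(0,L)$, $\psi'(0)=1=-\psi'(L)$, and $\psi$ and its even derivatives vanish at $0$ and $L$. These are the $SO(3)$-invariant metrics on $S^3$.
* **Product.** Here $s\in\mathbb R/L\mathbb Z$, $\psi>0$, and $M=\Sigma\times S^1$. After rescaling $g_\Sigma$, this covers every constant curvature fibre with $\chi(\Sigma)\ne0$.

**Theorem.** *Let $g(t)$ be the maximal solution of (1) starting at a metric of either type.*

**(A)** *The solution exists on $[0,\infty)$, and each $|\nabla^k\mathrm{Rm}|$ is bounded uniformly in time.*

**(B)** *On $S^3$, $g(t)$ converges in $C^\infty$ to a critical metric as $t\to\infty$. The limit is round and the convergence is exponentially fast.*

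### Previous work

Long-time existence, and convergence to a critical metric on $S^3$, are Theorem 1.1 of Streets [11]. His proof, the only one I know, is by contradiction. It bounds the length $L$ and the volumes of small balls from below, with separate arguments for the two topologies. It then applies Cheeger's injectivity radius lemma and takes a blow-up limit.

That argument rests on four results from [10]: curvature blow-up at a singular time, pointwise smoothing estimates, compactness for sequences of flows, and a trichotomy for nonsingular solutions. The smoothing estimates themselves require blow-up and covering arguments. The convergence obtained on $S^3$ is along a sequence of times.

Noncollapsing for rotationally symmetric metrics was later proved in [3, Proposition 2.4], again through volumes of balls. The general three-dimensional results of [2] and [12] do not exclude collapse.

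### What is new

The proof of (A) in Section 3 uses none of these results and treats both topologies together. Its geometric input is one completed square. Subsequential convergence then takes a few lines (Section 4), and at that point everything established by the proof in [11] has been recovered.

Section 5 goes further. It proves convergence of the whole flow, without diffeomorphisms, and identifies the limit. I have not found these refinements in the literature. Note that $S^3$ does carry a non-round critical metric [7], and that rigidity theorems such as those of [4] assume a sign on the curvature.

The energy estimate in Lemma 2 is standard [9, 2], and we include its proof. Closing such an estimate by interpolation is the method used for elastic curves in [5]. Our last step follows the Łojasiewicz–Simon scheme [8], with the gradient inequality proved by hand.

## 2. Standard facts

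We write $\|\cdot\|$ for the $L^2(dV)$ norm and a prime for $d/ds$. Integrals in $ds$ are over $[0,L]$. Constants $C,c>0$ depend only on $g(0)$ and on orders of differentiation.

The radial and tangential sectional curvatures of (2) are
$$a=-\frac{\psi''}{\psi},\qquad b=\frac{\kappa-\psi'^2}{\psi^2}.$$
The scalar curvature is $R=4a+2b$, and $|\mathrm{Rm}|^2=4(2a^2+b^2)$. Another normalization of $|\mathrm{Rm}|$ only rescales time.

**Short-time existence.** On a closed manifold, the gradient flow of $\mathcal F$ has a unique short-time solution from any smooth metric, by the DeTurck trick [9, 2, 1]. Rescaling space and time gives the same for (1).

The form (2) persists, with $s$ the arclength at time $t$. On $S^3$ this follows from uniqueness. In the product case, the DeTurck equation with background $g(0)$ commutes with the local isometries of $\Sigma$. On metrics $\phi(x)^2dx^2+\psi(x)^2g_\Sigma$ it therefore reduces to a parabolic system on the circle, which we solve there. The DeTurck vector field has the form $X(x,t)\partial_x$, so its flow preserves this class of metrics.

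**Energy.** Scaling gives $\int\operatorname{tr}\operatorname{grad}\mathcal F\,dV=-\mathcal F/2$, so $\int\operatorname{tr}E\,dV=0$. Hence $V$ is constant and
$$\frac{d\mathcal F}{dt}=12V\frac{d\mu}{dt}=-\|E\|^2.\tag{3}$$

**Interpolation.** For a tensor $S$ on a closed manifold, $m\geq1$ and $0\le i\le m$,
$$\|\nabla^iS\|_{L^{2m/i}}\le C\|S\|_\infty^{1-i/m}\|\nabla^mS\|^{i/m},\qquad 
\|\nabla^iS\|\le C\|S\|^{1-i/m}\|\nabla^mS\|^{i/m}.\tag{4}$$
These are [6, Corollaries 12.6 and 12.7]. They follow from integration by parts, and their constants do not depend on the metric.

**Convergence criterion** (cf. [6, §§14, 17]). *Let $T\le\infty$. If $\int_0^T\|\nabla^kE\|_\infty\,dt<\infty$ for every $k$, then $g(t)$ converges smoothly to a metric as $t\to T$. The convergence is exponential if the integrands decay exponentially.*

Indeed, the case $k=0$ makes the metrics uniformly equivalent. Let $D$ be the connection of $g(0)$ and $\Gamma=\nabla-D$, so that $\partial_t\Gamma$ is linear in $\nabla E$. If $D^j\Gamma$ is bounded for $j<m$, then $|D^mS|\le C\sum_{j\le m}|\nabla^jS|$ for every tensor $S$. Taking $S=\partial_t\Gamma$ and integrating in time continues the induction. Taking $S=E$ gives the criterion.

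## 3. Long-time existence

**Lemma 1.** *Let $g$ be of either type, with $|\mathrm{Rm}|\le K$. Every Lipschitz function $f(s)$ on $M$ satisfies*
$$\int f^2\,ds\le\int(4f'^2+Kf^2)\,\psi^2\,ds.\tag{5}$$
*Consequently, if $S$ is a smooth tensor such that $|S|$ and $|\nabla S|$ depend only on $s$, then*
$$\|S\|_\infty^2\le\frac{\|S\|^2}{V}+\frac{2}{|\Sigma|}\Big(4\|\nabla S\|^2+K\|S\|^2\Big)^{1/2}\Big(4\|\nabla^2S\|^2+K\|\nabla S\|^2\Big)^{1/2},\tag{6}$$
*where $|\Sigma|$ is the area of $g_\Sigma$.*

*Proof.* If $\kappa=-1$, then $1\le1+\psi'^2=-b\psi^2\le K\psi^2$, which gives (5). If $\kappa=1$, expand a square and integrate the cross term by parts:
$$\begin{aligned}
0\le\int(2\psi f'+\psi'f)^2\,ds
&=\int\big(4\psi^2f'^2-(\psi'^2+2\psi\psi'')f^2\big)\,ds\\
&=\int\big(4f'^2+(2a+b)f^2\big)\psi^2\,ds-\int f^2\,ds.
\end{aligned}$$
The boundary term $2\psi\psi'f^2$ is periodic or vanishes at the poles. Since $2a+b\le|\mathrm{Rm}|$, this gives (5).

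For (6), integrate the derivative of $|S|^2$ from its minimum to its maximum:
$$\|S\|_\infty^2\le\frac{\|S\|^2}{V}+2\Big(\int|S|^2ds\Big)^{1/2}\Big(\int|\nabla S|^2ds\Big)^{1/2}.$$
Now apply (5) to $f=|S|$ and $f=|\nabla S|$, using Kato's inequality and $dV=\psi^2\,ds\,dV_\Sigma$. ∎

Since $\Sigma$ is locally homogeneous, (6) applies to every $\nabla^k\mathrm{Rm}$ and $\nabla^kE$.

**Lemma 2.** *If $K\ge1$ and $|\mathrm{Rm}|\le K$ on $M\times[0,\tau]$, then $Q_k:=\|\nabla^k\mathrm{Rm}\|^2\le C_kK^k$ on $[0,\tau]$, with $C_k$ independent of $K$ and $\tau$.*

*Proof.* The case $k=0$ follows from (3), so let $k\ge1$. Write $P_r^m$ for a universal linear combination of contractions of products $\nabla^{i_1}\mathrm{Rm}\otimes\dots\otimes\nabla^{i_r}\mathrm{Rm}$ with $i_1+\dots+i_r=m$. Hölder's inequality and (4) give
$$\|P_r^m\|\le CK^{r-1}Q_m^{1/2}.$$

The first variation formula for $\mathcal F$ reads
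$$E=4\Delta\mathrm{Ric}-2\nabla^2R+P_2^0-2\mu g.$$
Insert this in the variation formula for $\mathrm{Rm}$. By the second Bianchi identity, the first term contributes the leading term $-2\Delta^2\mathrm{Rm}$. The Hessian term is a Lie derivative of $g$, so it contributes only $P_2^2$. Differentiating $k$ times and commuting derivatives, we obtain
$$\partial_t\nabla^k\mathrm{Rm}=-2(\nabla^2)^*\nabla^{k+2}\mathrm{Rm}+P_2^{k+2}+P_3^k-2\mu\nabla^k\mathrm{Rm}.\tag{7}$$

Pair (7) with $\nabla^k\mathrm{Rm}$ and integrate. The variations of the norm and the volume form produce terms of the same types as the last three, and $0\le\mu\le K^2$. Thus
$$\frac{dQ_k}{dt}+4Q_{k+2}\le CKQ_{k+2}^{1/2}Q_k^{1/2}+CK^2Q_k\le Q_{k+2}+C'K^2Q_k.$$
By (4) and Young's inequality,
$$(C'+1)K^2Q_k\le CK^2Q_0^{2/(k+2)}Q_{k+2}^{k/(k+2)}\le3Q_{k+2}+CK^{k+2}Q_0.$$
Since $Q_0\le\mathcal F(g(0))$, we get $\frac{d}{dt}Q_k+K^2Q_k\le CK^{k+2}$. Hence $Q_k\le\max\{Q_k(0),CK^k\}$. ∎

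**Proof of (A).** Let $[0,T)$ be the maximal interval of existence. Fix $\tau<T$ and put
$$K=\max\Big\{1,\ \max_{M\times[0,\tau]}|\mathrm{Rm}|\Big\}.$$
Inserting Lemma 2 in (6) gives
$$\|\nabla^k\mathrm{Rm}\|_\infty^2\le C_kK^{k+3/2}\qquad\text{on }[0,\tau].\tag{8}$$
For $k=0$ this yields $K^2\le CK^{3/2}$, so $K$ is bounded independently of $\tau$. Then (8) bounds every $\nabla^k\mathrm{Rm}$, and hence every $\nabla^kE$, on $[0,T)$. If $T$ were finite, the convergence criterion would give a smooth metric $g(T)$ from which to continue the flow. So $T=\infty$. ∎

## 4. Critical limits on $S^3$

From now on $M=S^3$. Put $\varepsilon(t)=\|E\|$. By (A), (3) and (7), the function $\varepsilon^2$ has bounded time derivative. Comparing the area under its graph with that of a triangle gives
$$\varepsilon(t)^4\le C\int_t^\infty\varepsilon^2\,dt.\tag{9}$$
By (3) the right side tends to zero, so $\varepsilon\to0$.

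Taking $f=1$ in (5) gives $L\le C$. The functions $a,b$ are components of $\mathrm{Rm}$ in a parallel frame along a meridian, so (A) bounds all their $s$-derivatives. The initial value problem
$$\psi''=-a\psi,\qquad \psi(0)=0,\qquad \psi'(0)=1$$
then bounds $\psi$ and all its derivatives. Since $V=4\pi\int\psi^2ds$ is fixed, we also have $L\ge c$.

Identify the intervals $[0,L]$ linearly. By Arzelà–Ascoli, every sequence $t_i\to\infty$ has a subsequence along which $L$ converges and $\psi,a,b$ converge smoothly. In the limit $\psi\ge0$ and $\psi'^2+b\psi^2=1$, so $\psi$ has no interior zero. The conditions at the poles pass to the limit. The limit is therefore a smooth $SO(3)$-invariant metric of volume $V$, and it is critical because $\varepsilon\to0$.

## 5. The whole flow converges to a round metric

### The gradient in one variable

Put $h=\psi'/\psi$ and $w=a-b$. By isotropy, $w=0$ at the poles. The definitions give
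$$b+h^2=\psi^{-2},\qquad h'=-a-h^2,\qquad b'=2hw,\qquad R'=4w'+12hw.\tag{10}$$

By symmetry, $E=e_1\,ds^2+e_2\,\psi^2g_{S^2}$ for functions $e_1(s),e_2(s)$. With $\mu$ held fixed, $-E$ is the gradient of
$$\mathcal F+4\mu\mathrm{Vol}=16\pi\int\ell\,ds,\qquad \ell=2\psi''^2+\frac{(1-\psi'^2)^2}{\psi^2}+\mu\psi^2.$$
Here $\ell_{\psi'}-(\ell_{\psi''})'=-4b\psi'-4\psi'''=\psi R'$. Varying $ds$ and $\psi$ away from the poles gives, respectively,
$$-\tfrac12\psi^2e_1=\ell-\psi'\,\psi R'-\psi''\ell_{\psi''},\qquad -\psi e_2=\ell_\psi-(\psi R')'.$$
That is,
$$e_1=2(hR'+2a^2-b^2-\mu),\qquad e_2=\frac{(\psi R')'}{\psi}+2(b^2-\mu).\tag{11}$$
Thus $e_2-e_1=R''-hR'-4(a+b)w$, which by (10) becomes
$$\tfrac14(e_2-e_1)=w''+2hw'-\big(4w+h^2+5\psi^{-2}\big)w.\tag{12}$$

**Lemma 3.** *Every $SO(3)$-invariant critical metric on $S^3$ is round.*

*Proof.* We have $e_1=e_2=0$, and $\mu>0$ because $S^3$ has no flat metric. By (12), $w$ has no positive interior maximum. Hence $w\le0$. Since $b'=2w\psi'/\psi$, the function $b$ does not increase when we move in a direction in which $\psi$ increases.

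Among the minimum points of $b$, choose one, $s_0$, where $\psi$ is largest. Then we cannot leave $s_0$ with $\psi$ strictly increasing. So $s_0$ is not a pole, $\psi'(s_0)=0$, and $\psi''(s_0)\le0$. At $s_0$ we therefore have $0\le a\le b$, and $e_1=0$ gives $\mu=2a^2-b^2\le b^2$. Thus $b\ge\sqrt\mu$ everywhere.

Integrating $\psi e_2=0$ gives $\int(b^2-\mu)\psi\,ds=0$, so $b\equiv\sqrt\mu$. On the open set $\{w\ne0\}$, the identity $b'=2hw$ forces $\psi'=0$, hence $a=0$ and $w=-\sqrt\mu$. Since $w$ is continuous and vanishes at the poles, this set is empty. So $a\equiv b\equiv\sqrt\mu$. ∎

### Proof of (B)

Rescale space and time so that $V=2\pi^2$, the volume of the unit sphere. By Section 4 and Lemma 3, $a$ and $b$ tend to $1$ uniformly as $t\to\infty$, and $\mu$ decreases to $1$. We claim that for large $t$,
$$\mu-1\le C\varepsilon^2.\tag{13}$$

Take $t$ so large that $a,b,\mu\in[\frac12,2]$ and $4|w|\le\frac12$. Then $|\psi'|\le1$ and $4|w|\le b\le\psi^{-2}$. Multiply (12) by $-w$ and integrate in $ds$. Since $w$ vanishes at the poles, the integrands are bounded and there is no boundary term. We get
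$$\int\Big((w'-hw)^2+(4w+5\psi^{-2})w^2\Big)ds=\frac14\int(e_1-e_2)w\,ds\le C\varepsilon\Big(\int\frac{w^2}{\psi^2}\,ds\Big)^{1/2},$$
where we used $\varepsilon^2=4\pi\int(e_1^2+2e_2^2)\psi^2ds$.

Hence $w/\psi$ and $w'-hw$ are $O(\varepsilon)$ in $L^2(ds)$. So are $b'=2\psi'w/\psi$ and $a'=w'+b'$. As $L\le C$, both $a$ and $b$ lie within $C\varepsilon$ of their common value at a pole. Since $3\mu$ is the mean of $2a^2+b^2$ over $M$, it follows that
$$|a^2-\mu|+|b^2-\mu|\le C\varepsilon.$$

Taylor expansion of $x^{1/2}y^{1/4}$ at $(\mu,\mu)$ now gives
$$a\sqrt b=\mu^{3/4}+\tfrac14\mu^{-1/4}(2a^2+b^2-3\mu)+O(\varepsilon^2).$$
The middle term has mean zero. The left side has mean one, because
$$\int_Ma\sqrt b\,dV=-4\pi\int\psi''\sqrt{1-\psi'^2}\,ds=4\pi\int_{-1}^1\sqrt{1-p^2}\,dp=2\pi^2.$$
Thus $\mu^{3/4}=1+O(\varepsilon^2)$, which proves (13).

By (3) and (13), $\frac{d}{dt}(\mu-1)\le-c(\mu-1)$ for large $t$. So $\int_t^\infty\varepsilon^2\,dt=12V(\mu-1)$ decays exponentially, and by (9) so does $\varepsilon$. By (4) and (A),
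$$\|\nabla^kE\|\le C\|E\|^{1/2}\|\nabla^{2k}E\|^{1/2}\le C\varepsilon^{1/2}.$$
Then (6) shows that each $\|\nabla^kE\|_\infty$ decays exponentially. By the convergence criterion, $g(t)$ converges smoothly and exponentially fast. The limit has $a=b=1$, so it is round, and it is critical. ∎
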